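# Non-uniqueness for the transport–Stokes system below $L^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transport–Stokes system in $\mathbb R^3$ has a unique solution for every density in $L^1\cap L^3$. We prove that the exponent $3$ is sharp. There is a nonnegative, compactly supported density, lying in $L^p$ for every $p<3$, from which the unforced system has a continuum of Lagrangian solutions.

## 1. Introduction

The transport–Stokes system

$$
\partial_t\rho+u\cdot\nabla\rho=0,\qquad -\Delta u+\nabla\pi=-\rho e_3,\qquad \operatorname{div}u=0,\qquad u(t,\infty)=0 \tag{TS}
$$

describes the sedimentation of inertialess particles in $\mathbb R^3$ [Hö, M1]. A solution is *Lagrangian* if $\rho$ is transported by the measure-preserving regular Lagrangian flow of $u$.

**Known results.** Global well-posedness for bounded integrable data is due to Mecherbet [M2] and Höfer–Schubert [HS]. Mecherbet and Sueur [MS] extended it to $L^1\cap L^3$; see also Cobb [Cb]. They asked whether well-posedness persists at lower regularity for renormalized or Lagrangian solutions.

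Inversi [In] proved that Lagrangian solutions exist for all $L^1$ data. He proved uniqueness when $\|\rho_0\|_{L^p}$ grows slowly enough as $p\uparrow3$. His condition allows the growth $\log\frac1{3-p}$, but no power of $\frac1{3-p}$. To my knowledge, uniqueness in $L^p$ was open for every $p<3$.

**New results.** We answer the question of Mecherbet and Sueur in the negative.

**Theorem 1.** *Let $\gamma>4/3$. There is a compactly supported $\rho_0\ge0$ with*

$$
\|\rho_0\|_{L^p}\le C(3-p)^{-\gamma}\qquad(1\le p<3) \tag{1.1}
$$

*for which (TS) has a continuum of distinct global Lagrangian solutions. All of them are distributional and renormalized solutions, and belong to $C([0,\infty);L^p)$ for every $1\le p<3$. Two of them differ along a sequence of times tending to $0$.*

Each of these solutions is a weak limit of solutions with bounded data. In the other direction, a small refinement of Inversi's argument gives the following.

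**Proposition 2.** *If (1.1) holds with $\gamma=1/3$, in particular if $\rho_0\in L^1\cap L^{3,\infty}$, then the Lagrangian solution is unique.*

So uniqueness holds throughout $L^1\cap L^p$ exactly when $p\ge3$. The finer range $1/3<\gamma\le4/3$ is not decided here.

**Method.** The analogous problem for the planar Euler equation was recently solved by Choi [Ch], Coiculescu [Co] and Hou–Qin–Song–Zhang [HQSZ], using cascades of unstable steady or rotating vortices. As in [Ch, HQSZ], we pass to the limit in finite cascades whose data differ only at the finest scale. Our mechanism is different. Indeed, (TS) has no nonzero compactly supported steady state, since $\frac d{dt}\int x_3\rho=-\|\nabla u\|_2^2$.

We use two kinds of matter.

* *Drivers* are spread over many scales. Together they create an almost linear flow near the origin, made of a weak hyperbolic drift and a strong periodic horizontal squeeze. The idea that many weak scales add up to a linear strain comes from [BC, KS, El].
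* *Carriers* are thin vertical needles of geometrically increasing size. If carriers $j-1$ and $j$ are aligned, the squeeze brings them close, and $j-1$ pushes $j$ into alignment with $j+1$.

In one solution this chain reaction runs from scale zero in finite time. In the other it never starts. We prescribe each piece of matter at the time it is needed, and obtain the initial datum from Schauder's theorem.

## 2. Set-up

Write $x=(x_h,x_3)$. After rescaling time by $8\pi$,

$$
u=E*\rho,\qquad E(x)=-\frac{e_3}{|x|}-\frac{x_3\,x}{|x|^3}.
$$

The matrix $T(y)=(\nabla E)(-y)$ is odd, traceless and homogeneous of degree $-2$, and

$$
T_{ik}(y)=y_3\,\frac{\delta_{ik}|y|^2-3y_iy_k}{|y|^5}\qquad(i,k\le2,\ \text{or } i=k=3). \tag{2.1}
$$

Put $H=\operatorname{diag}(1,1,-2)$, $Q=\operatorname{diag}(1,-1,0)$ and $\mathsf J=\operatorname{diag}(-1,-1,1)$. *Symmetric* means invariant under the half-turn $\mathsf J$. A *block matrix* is a traceless matrix commuting with $\mathsf J$. It has the form $A=aH+A^\circ$ with $A^\circ$ horizontal and traceless, and we set $\|A\|=\max(|a|,|A^\circ|)$, where $|\cdot|$ is the operator norm.

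For $\rho\ge0$ and $k=1,2$, let $\Pi_k(\rho)=\sup_x\int|x-y|^{-k}\rho(y)\,dy$. We use the following elementary bounds, in which $\Omega\subset\mathbb R^2$:

$$
|E*\rho|\le2\Pi_1,\quad |\nabla E*\rho|\le C\Pi_2,\quad \Pi_1^2\le\|\rho\|_1\Pi_2,\quad \Pi_k\le C\|\rho\|_\infty^{k/3}\|\rho\|_1^{1-k/3}, \tag{2.2}
$$

$$
\int_{\Omega\times\mathbb R}\frac{dy}{|x-y|^2}=\pi\int_\Omega\frac{dy_h}{|x_h-y_h|}\le C|\Omega|^{1/2}. \tag{2.3}
$$

If $Z\subset B_r$ meets every line in some fixed direction in a set of length at most $h$, then integrating first along these lines gives

$$
\Pi_2(1_Z)\le Ch\,(1+\log_+(r/h)). \tag{2.4}
$$

**The clock.** Fix $q\in(1,2]$ with $q+\frac13\le\gamma$, and put $\nu=10^{-4}(q-1)$. We use the time $\sigma<0$ defined by $t=|\sigma|^{1-q}/(q-1)$, and the frame moving with the particle at the origin. Then (TS) becomes

$$
\partial_\sigma\rho+U[\rho]\cdot\nabla\rho=0,\qquad U[\rho]=|\sigma|^{-q}\big(E*\rho-(E*\rho)(0)\big). \tag{2.5}
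$$

For symmetric $\rho$ the change of frame is a vertical translation.

**The model strain.** Fix smooth nondecreasing functions $\alpha,\beta$ on $(0,\infty)$ with

$$
(\alpha,\beta)=(\nu s^q,0)\ \text{ for } s\le\tfrac14,\qquad(\alpha,\beta)=(\nu,1)\ \text{ for } s\ge\tfrac12 .
$$

For a large number $G$, let $\phi(\sigma)=\log G\,\cos\pi\sigma$ and

$$
\bar A(s,\sigma)=\alpha(s)H+\beta(s)\phi'(\sigma)Q,\qquad \mathcal R_s(\sigma)=e^{\beta(s)\phi(\sigma)Q}.
$$

At a point $(\sigma,x)$ we evaluate these at $s=\ell/|\sigma|$, where $\ell=\log(1/|x|)$. Note that

$$
c\min(s,1)^q\le\alpha(s)\le\nu(4s)^q,\qquad|\partial_s^k\bar A|\le C\alpha s^{-k}\quad(k\le2). \tag{2.6}
$$

**Parameters.** We choose $G,n_*,\Theta,\ell_0,N_0$ in this order, each large in terms of the previous ones, with $\ell_0,N_0$ integers. The integer $N>N_0$ is arbitrary. Put

$$
\eta=n_*^{-2},\quad r_0=e^{-\ell_0},\quad R(\sigma)=e^{\sigma+n_*},\quad I=[\sigma_0,\sigma_1]=[-N+\tfrac12,-N_0+\tfrac12].
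$$

Constants $c,C$ depend only on $q$ and $G$. Any further dependence is shown by a subscript.

## 3. Homogeneous profiles

**Lemma 3.1.** *There are symmetric functions $\rho^s(\sigma,x)\ge0$, $s>0$, homogeneous of degree $-1$ in $x$ and $2$-periodic in $\sigma$, such that*

$$
\partial_\sigma\rho^s+\bar A(s,\sigma)x\cdot\nabla\rho^s=0,\qquad\int_{S^2}T\rho^s=s^{1-q}\partial_s\bar A(s,\sigma). \tag{3.1}
$$

*Here $s$ is a parameter. They are continuous in $(s,\sigma,x)$ off the coordinate planes, and $\rho^s\le C|x_1x_2x_3|^{-2/5}$ on $S^2$. Moreover $\rho^s=0$ for $s\ge\frac12$, and $\rho^s=c_01_{x_3>0}|x_h|^{-2/3}x_3^{-1/3}$ for $s\le\frac15$.*

*Proof.* Consider first the last profile. For $\omega$ in the upper hemisphere put $h=|\omega_h|^2$. The image of $\omega_3\rho^s\,d\omega$ under $h$ is $\pi c_0\,dm$, where

$$
dm=h^{-1/3}(1-h)^{-1/6}dh,\qquad Z_0:=\int dm\ge\tfrac32,\qquad\int h\,dm=\tfrac49Z_0 .
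$$

The horizontal block of $T(\omega)$ is $\omega_3(1-\frac32h)\,\mathrm{Id}$ plus a traceless matrix of norm $\frac32\omega_3h$. Hence $\int T\rho^s=\frac13\pi c_0Z_0H$. The choice $\pi c_0=3q\nu/Z_0\le2q\nu$ gives (3.1) for $s\le\frac14$.

Now let $s\ge\frac15$. For $\lambda_1$ imaginary and $\lambda_2$ small, put

$$
P=\operatorname{sgn}(x_3)\prod_i|x_i|^{-g_i},\qquad g=(\tfrac13+\lambda_1+\lambda_2,\ \tfrac13+\lambda_1-\lambda_2,\ \tfrac13-2\lambda_1).
$$

By parity, (2.1), and the formula $\int_{S^2}\prod|\omega_i|^{2k_i-1}=2\prod\Gamma(k_i)/\Gamma(\sum k_i)$,

$$
\int_{S^2}TP=\Delta\big((\tfrac13+\lambda_1)H+\lambda_2Q\big),\qquad
\Delta=\frac{2\,\Gamma(\frac{1-g_1}2)\Gamma(\frac{1-g_2}2)\Gamma(\frac{2-g_3}2)}{\Gamma(\frac32)}\ne0 .
$$

The function $W=\Delta^{-1}e^{6\lambda_1\alpha\sigma+2\lambda_2\beta\phi}P$ solves the transport equation in (3.1), and so does $\partial_{\lambda_2}W$. At $\lambda_1=i\pi k/(6\alpha)$, $\lambda_2=0$, with $k\in\mathbb Z$, their integrals against $T$ are

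$$
e^{i\pi k\sigma}(\tfrac13+\lambda_1)H\qquad\text{and}\qquad e^{i\pi k\sigma}\big(Q+2\beta\phi\,(\tfrac13+\lambda_1)H\big).
$$

Since $\phi$ is a trigonometric polynomial, there is a real-valued finite combination $W^s$ of these functions satisfying (3.1). Its coefficients are smooth in $s$ and vanish for $s\ge\frac12$. As $W^s$ and $T$ are odd, $\int T|W^s|=0$. So $W^s+|W^s|\ge0$ also satisfies (3.1). On $[\frac15,\frac14]$ we interpolate linearly between the two constructions. ∎

Next we measure how the generated strain responds to an error in the flow. Fix $s$, and put $y=\mathcal R_s(\sigma)^{-1}x$ and $\theta=\frac13\log(|y_h|/|y_3|)$.

**Lemma 3.2.** *Let $A(\sigma)$, $\sigma\in\mathbb R$, be measurable block matrices with $\|A-\bar A(s,\cdot)\|\le\epsilon\alpha(s)$, where $\epsilon$ is small in terms of $G$. Let $\rho^A$ be the function transported by $A(\sigma)x$ that equals $\rho^s$ on $\{\theta=0\}$. Then $\|\rho^A(\sigma)\|_{L^{3/2}(S^2)}\le C$, and for some $C_0=C_0(q,G)$,*

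$$
\Big\|\int_{S^2}T\rho^A-s^{1-q}\partial_s\bar A\Big\|\le
\begin{cases}C_0\,\epsilon&\text{for all }s,\\ 0.9\,q\nu\,\epsilon&\text{for }s\le\frac15.\end{cases}
$$

*Proof.* Trajectories satisfy $\dot y=(\alpha H+F)y$, where $F$ is a block matrix with $|F|\le C\epsilon\alpha$. So $\dot\theta=\alpha(1+O(\epsilon))$, and almost every trajectory crosses $\{\theta=0\}$ exactly once. Since $F$ commutes with $H$, the propagator is

$$
\Phi(\sigma,\tau)=\Psi\,e^{\alpha(\sigma-\tau)H},\qquad|\Psi^{\pm1}-\mathrm{Id}|\le C\epsilon\,e^{\alpha|\sigma-\tau|/10}.
$$

Let $\Sigma=\{|\omega_h|=|\omega_3|=1\}$, with arc length $d\omega$. The map $(\lambda,\omega,\tau)\mapsto\lambda\mathcal R_s(\sigma)\Phi(\sigma,\tau)\omega$ has Jacobian $3\lambda^2\dot\theta(\tau,\omega)$. So for $f$ homogeneous of degree $-3$,

$$
\int_{S^2}f=\int_{\mathbb R}\int_\Sigma f\big(\mathcal R_s(\sigma)\Phi(\sigma,\tau)\omega\big)\,3\dot\theta(\tau,\omega)\,d\omega\,d\tau. \tag{3.2}
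$$

In these coordinates $\rho^A=\rho^s(\tau,\mathcal R_s(\tau)\omega)$, which does not depend on $A$. Also $|e^{\alpha(\sigma-\tau)H}\omega|\ge e^{\alpha|\sigma-\tau|}$.

Taking $f=|x|^{-3/2}(\rho^A)^{3/2}$ gives the $L^{3/2}$ bound. Next take $f=T\rho^A$ and subtract the same formula for $\bar A$. The integrand is then at most $C\epsilon\alpha e^{-\alpha|\sigma-\tau|}|\omega_1\omega_2|^{-2/5}$, which gives the bound $C_0\epsilon$.

Let $s\le\frac15$. Along trajectories, $|\frac d{d\sigma}\log(|x_h|^2|x_3|)|\le2\epsilon\alpha$ and $\dot\theta\ge(1-2\epsilon)\alpha$. With $\varsigma=6\theta=\log\frac h{1-h}$, we get on $\{x_3>0\}$

$$
|\log(\rho^A/\rho^s)|\le\frac{\epsilon|\varsigma|}{9(1-2\epsilon)} .
$$

We have $dm=h^{2/3}(1-h)^{5/6}d\varsigma$, with $h\le\min(1,e^{\varsigma})$ and $1-h\le\min(1,e^{-\varsigma})$. Therefore

$$
\int|1-\tfrac32h|\,|\varsigma|\,dm\le\tfrac94+\tfrac{36}{25}=3.69,\qquad
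\int\tfrac32h\,|\varsigma|\,dm\le\tfrac32\big(\tfrac9{25}+\tfrac{36}{25}\big)=2.7 .
$$

The error is thus at most $2q\nu\cdot\frac{3.69}9\,\epsilon\,(1+O(\epsilon))\le0.9\,q\nu\epsilon$. ∎

Put $\varepsilon(s)=\varepsilon_0\exp\big(\Lambda(\min(s,1)-\frac16)_+\big)$, where $\varepsilon_0=\eta e^{-\Lambda}/100$. Fix $\Lambda=\Lambda(q,G)$ so large that, for $s<1$ and $\epsilon=\varepsilon(s)$, Lemma 3.2 gives

$$
\Big\|\int_{S^2}T\rho^A-s^{1-q}\partial_s\bar A\Big\|\le0.9\,s^{1-q}(\varepsilon\alpha)'(s). \tag{3.3}
$$

## 4. The fixed point problem

### Carrier boxes

Let $K=G^{1/100}$, $a_j=e^{(1-\nu)j}$ and $b_j=e^{(1+2\nu)j}$. Let $\mathbf e_j=e_2$ for even $j$ and $\mathbf e_j=e_1$ for odd $j$. Put

$$
M(\sigma)=e^{\nu\sigma H+\phi(\sigma)Q},\qquad z=M(\sigma)^{-1}x,\qquad P_j=G\sum_{m\le j}a_m\mathbf e_m .
$$

Thus $M$ is the flow of $\bar A$ where $s\ge\frac12$, and it multiplies $\mathbf e_j$ by $e^{\nu\sigma}G^{-\cos\pi(\sigma-j)}$.

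Carriers are indexed by $j\in\{-N,\dots,-N_0\}$. For carrier $j$ write $n=n_j=j-\sigma$, and use coordinates $(\xi,\xi',\zeta)$ defined by

$$
z_h=P_j+\frac{a_j}G(\xi\,\mathbf e_j+\xi'\mathbf e_{j+1}),\qquad z_3=b_j(1+\zeta).
$$

Its *target* is $\mathcal T_j=M(j+\frac12)\{|\xi|,|\xi'|\le1,\ |\zeta|\le\frac1{20}\}$. Put

$$
\varrho_j=K|j|^qe^{-j},\qquad \mathfrak m_j=\varrho_j|\mathcal T_j|=\tfrac25KG^{-2}|j|^qe^{2j}.
$$

The two solutions are labelled by signs $\pm$. At each time, a carrier has a state and a corresponding *box*.

* *Waiting* (sign $+$ and $n\ge\frac12$, or sign $-$ and $n\ge-\frac32$): $\ K^{0.9}\le\xi\le K^{1.1}$, $\ |\xi'|\le K^{0.6}$, $\ |\zeta|\le\frac1{10}$.
* *Receiving* (sign $+$ and $|n|<\frac12$): $\ |\xi|\le K^{1.1}$, $\ |\xi'|\le2$, $\ |\zeta|\le\frac1{10}$.
* *Emitting* (sign $+$ and $-\frac32\le n\le-\frac12$): $\ |\xi|\le2$, $\ |\xi'|\le K^{1.1}$, $\ |\zeta|\le\frac1{10}$.
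* *Spent* ($n<-\frac32$): $\ |z_h-P_j|\le a_\sigma$, $\ |z_3-b_j|\le\frac{b_j}{10}+\frac{b_\sigma}{100}$.

A density $\mu_j$ is *in place* if it is symmetric, satisfies $0\le\mu_j\le\varrho_j$ and $\int\mu_j=2\mathfrak m_j$, and is supported in the box and its image under $\mathsf J$. We call these two parts the *original* and the *rotated* copy. There is one exception: for the sign $-$ we require $\mu_{-N}=0$. A carrier is *near* if $n\le3n_*$.

### Admissible velocities

Let $\mathcal K$ be the set of pairs $(u^+,u^-)\in L^1(I;C^1_b(\mathbb R^3))^2$ with the following properties for almost every $\sigma$.

**(A0)** $u^\pm$ is symmetric and divergence free, and $|u^\pm|\le|\sigma|^{-(1+q)/2}$.

**(A1)** For each sign one can write $u^\pm=v+w+\sum_{j\text{ near}}U[\mu_j]$, with each $\mu_j$ in place and $|w|\le\eta e^\sigma$. The field $v$ is symmetric and Lipschitz, $v(0)=0$, and

$$
|\nabla v-\bar A|\le\eta\alpha\ \text{ in }B_{2r_0},\qquad|\nabla v|\le\nu\ \text{ outside }B_{r_0}.
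$$

**(A2)** $|u^+-u^-|\le R+(R|x|)^{1/2}$.

**(A3)** For $\ell_0\le\ell\le\frac23|\sigma|$ and $r=e^{-\ell}$, the average $A_r(\sigma)$ of $\nabla u^+$ over $B_r$ satisfies

$$
\|A_r-\bar A(s,\sigma)\|\le\varepsilon(s)\alpha(s),\qquad\sup_{|x|\le er}|u^+(x)-A_rx|\le\ell^{-1/2}\alpha(s)\,r .
$$

We use (A1) only at fixed times, so its terms need not be measurable in $\sigma$. The set $\mathcal K$ is convex. It is closed, by Arzelà–Ascoli for $v$ and weak-$*$ compactness for the $\mu_j$.

It is also nonempty. Take $w=0$ and $v=-\frac13\operatorname{curl}(\psi\,x\times\bar Ax)$, where $\psi$ is a radial cutoff equal to $1$ on $B_{4r_0}$ and supported in $B_{8r_0}$. By (2.6), $\nabla v=\bar A+O(\alpha/\ell)$ in $B_{4r_0}$. Let the original copy of $\mu_j$ equal $\varrho_j$ on $\{|\xi-\xi_0|,|\xi'|\le1,\ |\zeta|\le\frac1{20}\}$, with $\xi_0=K$ when waiting and $\xi_0=0$ otherwise. The carriers contribute at most $Ce^{\sigma+3n_*}$ to $|u^\pm|$ and at most $Ce^\sigma$ to $|u^+-u^-|$. So (A0)–(A3) hold.

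### The map

Let $(u^+,u^-)\in\mathcal K$, with flows $X^\pm$ starting at time $\sigma_0$. Along a trajectory put $Y=\mathcal R_s(\sigma)^{-1}X$, with $s$ evaluated at $(\sigma,X)$. We define three kinds of initial density.

**Ballast.** This is $\nu\ell_0^q\,\mathsf b$. Here $\mathsf b\ge0$ is a fixed smooth axisymmetric function supported in $B_{1/10}(e_3)$, with $\int T\mathsf b=H$. It exists because $T(e_3)=H$.

**Carriers.** Carrier $j$ equals $\varrho_j$ on the preimage of $\mathcal T_j\cup\mathsf J\mathcal T_j$ under $X^+(j+\frac12,\cdot)$, and vanishes elsewhere.

**Drivers.** Let $\chi(x)=\min\big(1,(\Theta\min_i|x_i|/|x|-1)_+\big)$, and put

$$
\bar\rho(\sigma,x)=\ell^{q-1}\chi(x)\,\rho^{\ell/|\sigma|}(\sigma,x).
$$

For $x_0\in B_{r_0}$, let $\sigma_*$ be the first time at which $|Y^+_h|\ge|Y^+_3|$, or $\sigma_1$ if there is none. The driver density at $x_0$ is $\bar\rho(\sigma_*,X^+(\sigma_*,x_0))$. It vanishes outside $B_{r_0}$.

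Let $\rho^+(\sigma_0)$ be the sum of all these densities, and let $\rho^-(\sigma_0)$ be the same sum without carrier $-N$. Transport $\rho^\pm$ by $u^\pm$, and set

$$
\mathcal F(u^+,u^-)=(U[\rho^+],U[\rho^-]).
$$

Sections 5–8 show that $\mathcal F$ has a fixed point in $\mathcal K$.

## 5. Trajectories

Fix a pair in $\mathcal K$, and let $u$ be either member. By (A0), the total displacement of any particle is $O(N_0^{(1-q)/2})\le r_0/10$.

A near carrier that is in place satisfies

$$
|\sigma|^{-q}\Pi_2(\mu_j)\le Ce^{-\nu n},\qquad|\sigma|^{-q}\Pi_1(\mu_j)\le Ce^{j-\nu n/2}. \tag{5.1}
$$

For a spent carrier this follows from (2.2). Otherwise the horizontal section of the box has area at most $Ce^{2j-2\nu n}$, and we use (2.3) and (2.2).

In (A1), move the carriers with $n>n_*$ into $v$ and the others into $w$. This gives $u=\tilde v+\tilde w$, where $|\tilde w|\le\eta R$ and $\tilde v$ satisfies the bounds of $v$ with doubled right-hand sides. Where $s\ge\frac12$ this follows from (5.1). Elsewhere we use that these carriers have mass at most $e^{1.9\sigma}$ and lie at distance at least $\frac12e^{\sigma/2}$.

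Let $\mathcal O=\{R(\sigma)\le|x|\le\frac54r_0\}$. In $\mathcal O$ we have $R\le C\alpha|x|$. By symmetry, $\tilde v_h=0$ on the vertical axis. We integrate $\nabla\tilde v$ along segments and use (2.6). Since $|\dot s|\le C/|\sigma|$ where $s\le1$, the variation of $s$ in $\mathcal R_s$ is negligible. For a trajectory in $\mathcal O$ we obtain

$$
|\dot Y-\alpha HY|\le C\eta\alpha|Y|,\qquad|\dot Y_h-\alpha Y_h|\le C\eta\alpha|Y_h|+CR. \tag{5.2}
$$

Let $X'$ be a second trajectory with $|X'-X|\le|X|/2$. Then $\Xi=\mathcal R_s^{-1}(X'-X)$, with $s$ evaluated at $X$, satisfies

$$
|\dot\Xi-\alpha H\Xi|\le C\eta\alpha|\Xi|+CR. \tag{5.3}
$$

We record four consequences.

**(T1)** *If $|X|\le2R$ at some time, then $|X|\le CR$ afterwards.*

Indeed, in $\mathcal O$ we have $|\frac d{d\sigma}\log|Y||\le3\alpha<1=\frac d{d\sigma}\log R$.

**(T2)** *Let $\lambda\in\{1,2\}$. The following hold in $\mathcal O$.*

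* *The horizontal cone $|Y_3|\le\lambda|Y_h|$ is strictly forward invariant. In it, $\frac d{d\sigma}\log|Y_h|\in[0.99\alpha,1.01\alpha]$.*
* *The vertical cone $|Y_h|\le\lambda|Y_3|$ is strictly backward invariant. In it, $-\frac d{d\sigma}\log|Y_3|\in[1.99\alpha,2.01\alpha]$.*
* *For $\sigma<\sigma'$, $\ |Y_h(\sigma)|\le\exp\big(-0.99\int_\sigma^{\sigma'}\alpha\big)\big(|Y_h(\sigma')|+CR(\sigma')\big)$.*

These follow directly from (5.2).

**(T3)** *If $L\ge N_0/2$, no trajectory crosses the annulus $e^{-L}\le|x|\le e^{-0.99L}$, in either direction, before time $-L-n_*$.*

Indeed, by (2.6), in this annulus $\int3\alpha\,d\sigma\le48\nu L/(q-1)<L/200$.

**(T4)** *There is $C_1=C_1(q,G)$ with the following property. Let $X^\pm$ start at the same point of $B_{r_0}$ or of the ballast. If $|X^+|\ge C_1R$ on $[\sigma_0,\sigma]$, then on that interval*

$$
|X^--X^+|\le C(R|X^+|)^{1/2}\le|X^+|/4. \tag{5.4}
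$$

To see this, suppose $|X^--X^+|\le|X^+|/2$. The proof of (5.3), together with (A2), gives $|\dot\Xi|\le3\nu|\Xi|+C(R|Y^+|)^{1/2}$. The function $(R|Y^+|)^{1/2}$ has logarithmic derivative at least $0.4$. Grönwall's inequality and continuity give (5.4). For the ballast use $|\nabla\tilde v|\le2\nu$.

## 6. The carriers

In Lemma 6.1 and in the box estimates of Proposition 6.2, constants do not depend on $G$.

Consider a point in the box of a near carrier $j$. There $\bar A=\dot MM^{-1}$. The horizontal part of $E(x)$ is parallel to $x_h$, so the squeeze does not amplify it. With $k(x)=x_3/|x|^3$ and $x'=Mz'$, (A1) gives

$$
\dot z_h=-|\sigma|^{-q}\sum_m\int(z_h-z_h')\,k(x-x')\,\mu_m(x')\,dx'+O\big(\eta G^2|z_h|+\eta Ga_\sigma\big), \tag{6.1}
$$

$$
e^{-2\nu\sigma}\dot z_3=\sum_mU_3[\mu_m](x)+O\big(\eta|x|+\eta e^\sigma\big). \tag{6.2}
$$

**Lemma 6.1.** *Let $j$ be near and not spent. In its box, up to errors $O(G^{-1/2}e^{-\nu n}+G^4\eta)$, we have $\dot\zeta=0$, and $(\dot\xi,\dot\xi')$ is the sum of the following contributions.*

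1. *If $j$ is waiting, each waiting neighbour $j\pm1$ contributes $O(K^{0.55}e^{-\nu n})$.*
2. *If $j$ is receiving, $j-1$ contributes $(-f,0)$ with $0\le f\le CK$. Moreover $f\ge cK$ when $|n|\le1/\log G$.*
3. *If $j$ is emitting, $j+1$ contributes $(0,O(K))$.*

*In the box of a spent carrier, $|\dot z_h|\le G^{-1/4}a_\sigma$ and $|\dot z_3|\le G^{-1/4}b_\sigma$.*

*Proof.* Let $j$ be unspent. We have

$$
a_je^{\nu\sigma}=e^{j-\nu n},\qquad b_je^{-2\nu\sigma}=e^{j+2\nu n},\qquad|z_h|\le CGa_j,\qquad|x|\le CG^2e^{j+2\nu n}.
$$

So the error terms in (6.1) and (6.2) contribute $O(G^4\eta)$. For $m\le j+1$ we have $(|m|/|\sigma|)^q\le C(1+|j-m|)^2$. We also use

$$
|x_h-x_h'|^2\ge e^{2\nu\sigma}|z_1-z_1'|\,|z_2-z_2'|. \tag{6.3}
$$

We first estimate the contributions to $(\dot\xi,\dot\xi')$.

*Carrier $j$ itself.* The horizontal section of its box has area at most $CK^{2.2}G^{-2}e^{2j-2\nu n}$. For the original copy, $|z_h-z_h'|\le CK^{1.1}a_j/G$. For the rotated copy, $|z_h-z_h'|\le CGa_j$ and $|x_h-x_h'|\ge cGe^{j-\nu n}$. In both cases (2.3) bounds the contribution by $CK^{3.2}G^{-1}e^{-\nu n}$.

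*Carriers $m\le j+1$, $m\ne j$.* Here $|x_3-x_3'|\ge ce^{j+2\nu n}$ and $|z_h-z_h'|\le CGa_j$. Suppose $|x_h-x_h'|\ge\lambda e^{j-\nu n}$ on one copy. Then $|k|\le C\lambda^{-1}e^{-2j-\nu n}$, and that copy contributes at most

$$
CK\lambda^{-1}e^{-\nu n}\,e^{2(m-j)}(1+|j-m|)^2 .
$$

By (6.3) we may take $\lambda=cG$ for all rotated copies and for all $m\le j-2$. These terms sum to $O(KG^{-1}e^{-\nu n})$.

There remain the original copies of neighbours, so let $\{j,m\}=\{i-1,i\}$. At least one of three cases applies.

* $\frac12\le|\sigma-i|\le\frac32$. The squeeze does not contract $\mathbf e_i$, so again $\lambda=cG$.
* Both carriers are waiting. Their $z$-separation is at least $cGa_j$ along $\mathbf e_i$ and at least $cK^{0.9}a_j/G$ along $\mathbf e_{i-1}$. By (6.3), $\lambda=cK^{0.45}$. This is item 1.
* Carrier $i-1$ is emitting and $i$ is receiving. Then $|n|\le\frac32$ and $|k|\le Ce^{-2j}$. The $z$-separation is $O(a_j/G)$ along $\mathbf e_{i-1}$, which contributes $O(KG^{-2})$. It is comparable to $Ga_j$ along $\mathbf e_i$, which contributes $O(K)$.

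In the third case, if $j=i$, both $(z_h-z_h')\cdot\mathbf e_j$ and $k$ are positive. If also $|n|\le1/\log G$, then $|x-x'|\le Ce^j$, so $k\ge ce^{-2j}$. This proves items 2 and 3.

*Carriers $m\ge j+2$.* Here $|x_i|\le|x_i'|/2$ for each $i$, and $|x'|^2\ge cGe^{2m+\nu n_m}$. Adding the two copies, the integrand in (6.1) becomes

$$
z_h\big(k(x-x')+k(\mathsf Jx-x')\big)-z_h'\big(k(x-x')-k(\mathsf Jx-x')\big).
$$

The two components of $z_h'$ are comparable, so $|z_h'||x_h|\le C|z_h||x_h'|$. The expression is therefore $O(|z_h|/|x'|^2)$. Thus carrier $m$ contributes at most $CKG^{-3}e^{-\nu n_m}|z_h|$ to $\dot z_h$. Similarly $|U[\mu_m](x)|\le CKG^{-3}e^{-\nu n_m}|x|$. The total contribution to $(\dot\xi,\dot\xi',\dot\zeta)$ is $O(KG^{-1}e^{-\nu n})$.

By (2.2), $\sum_{m\le j+1}|U[\mu_m]|\le CKG^{-4/3}e^j$. This bounds the rest of $\dot\zeta$.

In a spent box, the same estimates apply to $m>\sigma+3$, while $\sum_{m\le\sigma+3}|U[\mu_m]|\le CKG^{-4/3}e^\sigma$. Applying $M^{-1}$ to the latter field gives at most $CKG^{-1/3}a_\sigma$ horizontally and $CKG^{-4/3}b_\sigma$ vertically. The last claim follows. ∎

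Let $\mu_j^\pm(\sigma)$ denote the carriers defined by $\mathcal F$, transported by $u^\pm$.

**Proposition 6.2.** *Near carriers $\mu_j^\pm$ are in place. Particles of carriers with $n>n_*$ satisfy (5.4). If $n>3n_*$, then*

$$
\operatorname{supp}\mu_j^\pm\subset\{|x|\le e^{0.95j}\},\qquad\Pi_2(\mu_j^\pm)\le C|j|^qe^{-0.9\nu\min(n,|j|/2)}. \tag{6.4}
$$

*Proof.* The errors in Lemma 6.1 have time integral $O(G^{-1/2}+G^4\eta n_*)=O(G^{-1/2})$. Each bound below keeps the particle strictly inside its box, so the lemma applies by continuity. By symmetry we consider only original copies.

*Sign $+$.* Start in $\mathcal T_j$ at time $j+\frac12$. Forward in time, item 3 keeps the particle in the emitting box. The last statement of the lemma then keeps it in the spent box. Backward in time, item 2 keeps it in the receiving box and gives $cK/\log G\le\xi\le CK$ at time $j-\frac12$. By item 1, for $\frac12\le n\le3n_*$,

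$$
cK/\log G\le\xi\le CK,\qquad|\xi'|\le CK^{0.55},\qquad|\zeta|\le0.06 . \tag{6.5}
$$

This is well inside the waiting box.

At $n=3n_*$ the particle lies in the vertical cone, with $|Y_3|\asymp e^{j+6\nu n_*}$ and $|Y_h|\le Ce^{j-3\nu n_*}$. By the box bounds and (T2), for all $n\ge n_*$,

$$
ce^{j+2\nu n_*}\le|X^+|\le Ce^{j+3\nu n}.
$$

By (T3) with $L=0.98|j|$, also $|X^+|\le e^{0.97j}$. So $\alpha=\nu$ along the trajectory while $n\le|j|/2$, and (T2) gives

$$
|X_h^+|\le Ce^{j-0.9\nu\min(n,|j|/2)}.
$$

Now (2.3) gives (6.4).

*Sign $-$.* For $n\ge n_*$ we have $R\le e^j$, so (T4) applies. For $n\ge3n_*$ it gives

$$
|X^--X^+|\le Ce^{j+(n_*-n+3\nu n)/2}\le Ce^{j-n/4}.
$$

This proves (6.4). It also shows that at time $\max(\sigma_0,j-3n_*)$ the particle satisfies (6.5), up to an error that tends to $0$ as $n_*\to\infty$. Item 1 keeps it in the waiting box until time $j+\frac32$. After that it stays in the spent box. ∎

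## 7. The drivers

The *scale* of a driver particle is $d=|X^+(\sigma_*)|$. Since $\rho^s=0$ for $s\ge\frac12$, we have $d\ge e^{\sigma_*/2}$. Its density is at most $C_\Theta\,d^{-1}\log^{q-1}(1/d)$.

Drivers with $e^{-m-1}<d\le e^{-m}$ visit $B_{e^{-m}}$ before time $-2m$. Their volume is at most that of the ball plus the total flux into it. For $m\ge\ell_0$ we have $|u^+|\le C\alpha e^{-m}$ on its boundary at those times. So (2.6) gives

$$
\big|\{e^{-m-1}<d\le e^{-m}\}\big|\le Cme^{-3m}. \tag{7.1}
$$

For $m=\ell_0-1$ this is trivial. The values $\varrho_j$ grow geometrically with $|j|$, so overlaps of carriers cost only a constant. We obtain

$$
\|\rho^\pm\|_p^p\le C_{\Theta,\ell_0}\sum_{m\ge1}m^{3q}e^{-(3-p)m},\qquad\text{hence}\qquad\|\rho^\pm\|_p\le C_{\Theta,\ell_0}(3-p)^{-q-1/3}. \tag{7.2}
$$

At time $\sigma$, call a driver *debris* if $d\le|\sigma|^{1/4}e^\sigma$, *main* if $d\ge|\sigma|^{10}e^\sigma$, and *intermediate* otherwise. Summing (2.2) over the groups in (7.1) gives

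$$
|\sigma|^{-q}\Pi_1(\rho^\pm_{\rm deb})\le C_\Theta|\sigma|^{-1/12}e^\sigma,\qquad
|\sigma|^{-q}\Pi_2(\rho^\pm_{\rm int})\le C_\Theta|\sigma|^{-2/3}\log|\sigma|,\qquad
\|\rho^\pm_{\rm int}\|_1\le e^{1.9\sigma}. \tag{7.3}
$$

The point $Y^+(\sigma_*)$ lies in the vertical cone if $\sigma_*>\sigma_0$, and in the horizontal cone if $\sigma_*<\sigma_1$, both with $\lambda=1$. By (T2), $|X^+|\ge cd$ before $\sigma_*$. By (T4), $Y^-(\sigma_*)$ lies in the corresponding cones with $\lambda=2$.

For either sign, put $D=|\int_{\sigma_*}^\sigma\alpha|$, computed along the trajectory. For a driver that is not debris, (T2) gives

$$
\begin{aligned}
&cde^{1.99D}\le|X|\le Cde^{2.01D},\quad|X_h|\le Cde^{-0.99D}&&(\sigma\le\sigma_*),\\
&cde^{0.99D}\le|X|\le Cde^{1.01D}&&(\sigma\ge\sigma_*).
\end{aligned} \tag{7.4}
$$

In particular these drivers have stayed in $\mathcal O$ and satisfy (5.4). By (T3), intermediate drivers lie in $\{|x|\le e^{0.97\sigma}\}$.

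For integers $\ell$, let $S_\ell=\{e^{-\ell-1}<|x|\le e^{-\ell}\}$. Main drivers lie in shells with $\ell_0-1\le\ell<|\sigma|$.

**Lemma 7.1.** *For either sign and $L\ge0$, the main drivers in $S_\ell$ with $D\ge L$ satisfy*

$$
\Pi_2\le C_\Theta\,\ell^{q-1}\big(e^{-L/2}+|\sigma|^{-1}\big).
$$

*Proof.* Put $r=e^{-\ell}$, and consider those with $k\le D<k+1$, where $k$ is an integer. By (7.4), $k\le C|\sigma|$, and their density is at most

$$
C_\Theta\min\big(\ell^{q-1}e^{2.1k}r^{-1},\ |\sigma|^{-9}e^{-\sigma}\big). \tag{7.5}
$$

Those with $\sigma\le\sigma_*$ lie in $\{|x_h|\le Cre^{-2.7k}\}$. We claim that those with $\sigma>\sigma_*$ meet each vertical line in a set of diameter at most $Cre^{-2.7k}+|\sigma|^3e^\sigma$. The lemma then follows from (2.4) and (7.5) by summing over $k$.

To prove the claim, we may assume that $k$ is large in terms of $G$. Take two such particles $X,X'$ on one vertical line, at distance greater than $|\sigma|^3e^\sigma$. Follow them backward until the integral of $\alpha$ along $X$ reaches $0.95k$. We show by continuity that

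$$
|X'-X|\le|X|/2,\qquad|\Xi_h|\le|\Xi_3|,\qquad|\Xi_3|\ge|\sigma|^3e^\sigma .
$$

While these hold, the values of $\alpha$ at the two particles agree within $1\%$. So both particles still have $D\ge k/25$. By (5.2), the ratio $y=|Y_3|/|Y_h|$ satisfies $\dot y\le-2.9\alpha y+C\eta\alpha$ after $\sigma_*$. Hence $|X_3|\le G^{-2}|X|$, and likewise for $X'$. It follows that

$$
|X'-X|\le2G|\Xi_3|\le8G^{-1}|X|.
$$

This holds at the starting time as well, and improves the first inequality. By the third inequality, the term $CR$ in (5.3) is at most $\eta\alpha|\Xi|$. So the second inequality persists, and $|\Xi_3|$ grows backward at rate at least $1.99\alpha$.

At the end of the interval we find $|\Xi_3(\sigma)|\,e^{1.99\cdot0.95k}\le Cre^{-0.99\cdot0.95k}$. This proves the claim. ∎

**Lemma 7.2.** *Let $\delta>0$. If $\Theta,\ell_0,N_0$ are successively large enough, then for $\ell_0+1\le\ell<|\sigma|$ and $s=\ell/|\sigma|$,*

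$$
\Big\|\ell^{1-q}\int_{S_\ell}T\rho^+_{\rm main}-s^{1-q}\partial_s\bar A(s,\sigma)\Big\|\le0.9\,s^{1-q}(\varepsilon\alpha)'(s)+\delta .
$$

*Proof.* If $s\ge0.6$, each driver in $S_\ell$ has passed from $s=\frac12$ to $s=0.6$ since time $\sigma_*$. So $D\ge c|\sigma|$, and Lemma 7.1 gives the result, because $\partial_s\bar A=0$.

Let $s<0.6$ and $r=e^{-\ell}$, and fix a large $L$. Below, $o(1)$ refers to $\ell_0\to\infty$ with $L$ and $\Theta$ fixed. Put

$$
I'=\Big\{\tau\in I:\ \Big|\int_\sigma^\tau\alpha(\ell/|\tau'|)\,d\tau'\Big|\le3L\Big\}.
$$

Substituting $s'=\ell/|\tau'|$ turns the integral into $\ell\int\alpha(s')s'^{-2}ds'$. Since $q\le2$, (2.6) gives $\ell/|\tau|=s+o(1)$ on $I'$.

Define $A(\tau)=A_r(\tau)$ on $I'$ and $A(\tau)=\bar A(s,\tau)$ elsewhere. By (A3), Lemma 3.2 applies with $\epsilon=\varepsilon(s)+o(1)$. For $s\le\frac15$ we first reparametrize time so that $\alpha(\ell/|\tau|)$ becomes constant. This is allowed because $\rho^s$ and $\theta$ are then independent of time. So (3.3) holds up to $o(1)$. It remains to compare $\ell^{1-q}\rho^+_{\rm main}$ with $\rho^A$ on $S_\ell$.

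*The region $|\theta|\le L$.* Let $x_*$ be the position of the $A$-trajectory through $(\sigma,x)$ at the time in $I$ closest to its crossing of $\{\theta=0\}$. That time lies in $I'$. Since $A=\bar A(s,\cdot)$ outside $I$, the value $\rho^A(\sigma,x)$ equals that of $\rho^s$ at this time and position.

The true trajectory through $(\sigma,x)$ stays in $B_{r_0}$, and has $|X|\le C_Lr$ on $I'$. Applying (A3) at boundedly many consecutive radii gives $u^+=AX+o(\alpha r)$ along it. By Grönwall's inequality, the two trajectories are $o(r)$ apart on $I'$.

The crossing is transversal. By (T1) and (T2), a crossing of the true trajectory in $I'$ is its first. So $X^+(\sigma_*)=x_*+o(r)$, and the integral of $\alpha$ between the two times is $o(1)$. Uniform continuity of $\chi\rho^s$ gives

$$
\ell^{1-q}\rho^+_{\rm main}(\sigma,x)=\chi(x_*)\rho^A(\sigma,x)+o(r^{-1}).
$$

*Removing $\chi$.* Fix $L_1$. The directions with $|\theta|\le L_1$ and $\chi(x_*)<1$ have measure at most $C_{L_1}/\Theta$. When the crossing is in $I$, this follows from (3.2). Otherwise $x_*$ is the image of $x$ under one of two linear maps of bounded distortion. By the $L^{3/2}$ bound of Lemma 3.2, replacing $\chi(x_*)$ by $1$ therefore costs at most $\delta/3$ for large $\Theta$, uniformly in $L$.

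*The region $|\theta|>L$.* Fix this $\Theta$. After rescaling to the unit shell, $r\ell^{1-q}\rho^+_{\rm main}$ is uniformly integrable, by (7.5) and Lemma 7.1. So is $r\rho^A$. Hence this region contributes at most $\delta/3$ for large $L$.

Finally take $\ell_0$ large. ∎

## 8. Existence of the fixed point

**Proposition 8.1.** *$\mathcal F$ maps $\mathcal K$ into itself and has a fixed point.*

*Proof.* Property (A0) follows from (7.2), since $\Pi_1(\rho)\le C(\|\rho\|_1+\|\rho\|_2)$ and $N_0$ is large.

At time $\sigma$, split $\rho^\pm$ into five parts.

* *Near carriers.* They are in place by Proposition 6.2.
* *Debris.* Its velocity $w$ satisfies $|w|\le\eta e^\sigma$, by (7.3).
* *Middle matter*, consisting of intermediate drivers and carriers with $3n_*<n\le|\sigma|/10$. By (6.4) and (7.3), it lies in $\{|x|\le e^{0.85\sigma}\}$, has mass at most $e^{1.7\sigma}$, and has $|\sigma|^{-q}\Pi_2\le Ce^{-\nu n_*}$.
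* *Remote carriers*, those with $n>|\sigma|/10$. By (6.4), their sum has $\Pi_2\le1$.
* *Outer matter* $\rho^\pm_{\rm out}$, consisting of main drivers and the ballast.

**The outer field.** Put $\hat\ell=\min(\ell,|\sigma|)$ and

$$
\mathcal A^\pm(r)=|\sigma|^{-q}\int_{|y|>r}T\rho^\pm_{\rm out}.
$$

For $|x|=r=e^{-\ell}\le4r_0$, we claim that

$$
|\nabla U[\rho^\pm_{\rm out}](x)-\mathcal A^\pm(r)|+|\mathcal A^+(r)-\mathcal A^-(r)|\le C_\Theta\,\alpha/\hat\ell. \tag{8.1}
$$

Use Lemma 7.1 with $L=0$. A shell of radius $r'=e^{-\ell'}$ contributes to the first term at most

$$
C_\Theta|\sigma|^{-q}\ell'^{\,q-1}\min\big((r'/r)^2,\ r/r'\big).
$$

By (5.4), it contributes to the second term at most $C_\Theta|\sigma|^{-q}\ell'^{\,q-1}$ times a factor. This factor is $(R/r')^{1/2}$ if $r'\gg r$, is $1$ if $r'\asymp r$, and is $0$ if $r'\ll r$. Only shells with $r'\ge R$ occur. Both sums are at most $C_\Theta|\sigma|^{-q}\hat\ell^{\,q-1}$. The ballast contributes $O(\alpha r+\alpha R^{1/2})$. With (2.6), this proves (8.1).

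The ballast's contribution to $\mathcal A^+$ is $\bar A(\ell_0/|\sigma|,\sigma)$, with a relative error that tends to $0$ as $N_0\to\infty$. Now sum Lemma 7.2 over shells. This gives Riemann sums for $\int\partial_s\bar A$ and $\int(\varepsilon\alpha)'$. Their errors, and the boundedly many end shells, amount to $O(C_\Theta\alpha/\hat\ell)$. Taking $\delta$ to be a small multiple of $\varepsilon_0$, we get

$$
\|\mathcal A^+(r)-\bar A(s,\sigma)\|\le0.95\,\varepsilon(s)\alpha(s). \tag{8.2}
$$

**Property (A1).** Let $v$ be the velocity of the middle, remote and outer parts. By (8.1) and (8.2), the gradient of the outer field is within $\eta\alpha/2$ of $\bar A$ in $B_{2r_0}$. The remote gradient is $O(|\sigma|^{-q})=O(\alpha/\hat\ell)$. The middle gradient is at most $Ce^{-\nu n_*}\le\eta\nu/4$ everywhere, and at most $Ce^{0.1\sigma}$ where $|x|\ge e^{0.8\sigma}$. Outside $B_{r_0}$ all three gradients tend to $0$ as $N_0\to\infty$. This proves (A1).

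**Property (A3).** Here $\alpha r\ge e^{0.7\sigma}$. By (5.1), (7.3) and (2.2), the near, debris and middle parts have velocity at most $e^{0.8\sigma}$. By the divergence theorem they change $A_r$ by $O(e^{0.8\sigma}/r)$.

By (8.1) and Lemma 7.1, the gradient of the other two parts at $y\in B_{er}$ differs from $\mathcal A^+(r)$ by at most

$$
C_\Theta\,\alpha(s)\,\ell^{-1}\big(1+\log_+(r/|y|)\big)^2.
$$

Integrating over $B_r$ and along rays, and using (8.2), gives (A3).

**Property (A2).** By (5.1) and (7.3), debris and carriers with $n\le n_*$ contribute at most $R$ to $|U[\rho^+]-U[\rho^-]|$. All other particles are present for both signs and satisfy (5.4). In each shell they have

$$
|\sigma|^{-q}\Pi_2\le\kappa:=Ce^{-\nu n_*/2}.
$$

We have $|E(y)-E(y')|\le C|y-y'|(|y|^{-2}+|y'|^{-2})$. So a shell of radius $r'\le10|x|$ contributes at most $C\kappa(Rr')^{1/2}$ to the difference at $x$. Since $|\nabla^2E(y)|\le C|y|^{-3}$, a larger shell contributes at most $C\kappa(Rr')^{1/2}|x|/r'$. The sum is at most $C\kappa(R|x|)^{1/2}$. This proves (A2), so $\mathcal F(\mathcal K)\subset\mathcal K$.

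**Compactness.** For fixed $N$, the densities $\rho^\pm$ are uniformly bounded, supported in $B_2$, and weakly equicontinuous in time. Convolution with $E$ is compact from $L^4(B_2)$ to $C^1_b$. So $\mathcal F(\mathcal K)$ is precompact in $C(I;C^1_b)^2$.

**Continuity.** If pairs converge in $\mathcal K$, their flows converge uniformly. So the initial carrier densities converge in $L^1$.

Fix $x_0\in B_{r_0}$. The time $\sigma_*$ is lower semicontinuous as a function of the pair. If $|X^+(\sigma_*)|>R$ for the limit pair, then $\sigma_*$ is continuous there, by the strict invariance in (T2). Otherwise (T1) shows that the driver density at $x_0$ vanishes for all nearby pairs. Since $\bar\rho$ is continuous, the driver densities converge pointwise. Hence $\mathcal F$ is continuous.

Schauder's theorem gives a fixed point. ∎

## 9. Proof of Theorem 1

For each $N$, the fixed point gives two bounded solutions $\rho^{N,\pm}$ of (2.5). Their data are nonnegative, are supported in $B_2$, and satisfy (7.2) uniformly in $N$. They differ only by carrier $-N$, and

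$$
\|\mu_{-N}\|_p^p\le CN^{3q}e^{-(3-p)N}\longrightarrow0\qquad(p<3).
$$

**Separation.** Fix $j\le-N_0$, and let $N>|j|$ and $\sigma=j+\frac12$. For every vertical translate $\mathcal T'$ of $\mathcal T_j$,

$$
\int_{\mathcal T_j}\rho^{N,+}(\sigma)\ge\mathfrak m_j,\qquad\int_{\mathcal T'}\rho^{N,-}(\sigma)\le\tfrac12\mathfrak m_j. \tag{9.1}
$$

The first bound holds by construction. For the second, $\mathcal T'$ meets no near carrier. Indeed, carrier $j$ is waiting, so it has $\xi\ge K^{0.9}$, and the other boxes are horizontally far from $P_j$. The set $\mathcal T'$ has diameter at most $Ce^\sigma$ and meets at most two shells containing main drivers. By the bounds of Section 8, its mass is at most $C(\kappa+\eta)|\sigma|^qe^{2\sigma}\le\mathfrak m_j/2$.

**The limit.** Return to the variables of (TS), and shift the initial time $t(\sigma_0)$ to $0$. The shift tends to $0$ as $N\to\infty$. For $\lambda\in[0,1]$, let $\rho^{N,\lambda}$ solve (TS) with datum $\rho^{N,-}(\sigma_0)+\lambda\mu_{-N}$. This solution is global and unique, since [MS, Theorem 2.1] gives global existence and uniqueness for nonnegative data in $L^1\cap L^3$. The values $\lambda=0,1$ give our two solutions.

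Along a subsequence, the data converge weakly in $L^2$ to a limit $\rho_0$ that does not depend on $\lambda$. It is nonnegative and compactly supported, and it satisfies (1.1).

Let $(\lambda_N)$ be any sequence in $[0,1]$. The $L^1\cap L^2$ bound makes the velocities uniformly bounded and uniformly Hölder in space. It also makes $\rho^{N,\lambda_N}$ weakly equicontinuous in time. Along a further subsequence, the densities converge weakly in $L^2$, locally uniformly in time, and the velocities converge locally uniformly. The limit is a distributional solution with datum $\rho_0$.

A distributional solution in $L^\infty_t(L^1\cap L^p)$ with $p\ge3/2$ is Lagrangian and renormalized ([In, Corollary 2.3], based on [DL]). So the limit conserves its $L^p$ norms. Together with weak continuity and compact support, this gives continuity in $L^p$ for $1\le p<3$.

Let $\rho^+$ and $\rho^-$ be the limits for $\lambda_N\equiv1$ and $\lambda_N\equiv0$, taken along a common subsequence. The vertical translations relating (2.5) to (TS) are bounded, so (9.1) passes to the limit. Hence $\rho^+\ne\rho^-$ at each time $t(j+\frac12)$, $j\le-N_0$. These times tend to $0$ as $j\to-\infty$.

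Finally, choose a time $t_*$ and a test function $\varphi$ with $\int\varphi\rho^+(t_*)\ne\int\varphi\rho^-(t_*)$. By uniqueness and the same compactness, $\lambda\mapsto\int\varphi\rho^{N,\lambda}(t_*)$ is continuous. Every value strictly between the two numbers is therefore attained by some $\lambda_N$ for large $N$, and hence by a limit solution. This gives a continuum of solutions with datum $\rho_0$. ∎

## 10. Proof of Proposition 2

We follow [In], keeping the sharp power of $3-p$. Let $2\le p<3$, with conjugate exponent $p'$. Splitting the integral at $|x|=2|h|$ gives

$$
\|E(\cdot+h)-E\|_{p'}\le C(3-p)^{-1/p'}|h|^{2-3/p}\le C(3-p)^{-2/3}|h|^{2-3/p}.
$$

For $|h|\le1$, choose $3-p=(1+\log\frac1{|h|})^{-1}$. For larger $|h|$, use the bound on $\Pi_1$. Every Lagrangian solution with datum $\rho_0$ then satisfies

$$
\int|E(x-z)-E(y-z)|\,|\rho(t,z)|\,dz\le C\,\omega(|x-y|),
$$

where $\omega(r)=r(1+\log\frac1r)$ for $r\le1$, and $\omega(r)=1$ for $r\ge1$.

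Let $X^1,X^2$ be the flows of two such solutions, and normalize $\|\rho_0\|_1=1$. Put $\mathcal D(t)=\int|X^1-X^2|\,|\rho_0|$. Write each velocity as $\int E(\cdot-X^i(t,y))\rho_0(y)\,dy$, and apply the last inequality once in each of the two particle variables. Since $\omega$ is concave, Jensen's inequality gives

$$
\mathcal D(t)\le C\int_0^t\omega(\mathcal D(\tau))\,d\tau.
$$

By Osgood's lemma $\mathcal D=0$, so the solutions coincide.

If $\rho_0\in L^1\cap L^{3,\infty}$, then $\|\rho_0\|_p^p\le C/(3-p)$. This gives (1.1) with $\gamma=1/3$. ∎

## References

[BC] H. Bahouri, J.-Y. Chemin, *Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides*, Arch. Rational Mech. Anal. 127 (1994).

[Cb] D. Cobb, *On the well-posedness of a fractional Stokes-transport system*, arXiv:2301.10511.

[Ch] H. Choi, *Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity*, arXiv:2610.37653.

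[Co] M. P. Coiculescu, *Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$*, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[El] T. M. Elgindi, *Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$*, Ann. of Math. 194 (2021).

[Hö] R. M. Höfer, *Sedimentation of inertialess particles in Stokes flows*, Comm. Math. Phys. 360 (2018).

[HQSZ] T. Y. Hou, X. Qin, P. Song, W. Zhang, *Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity*, arXiv:2610.40553.

[HS] R. M. Höfer, R. Schubert, *The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction*, arXiv:2008.04813.

[In] M. Inversi, *Lagrangian solutions to the transport–Stokes system*, Nonlinear Anal. 235 (2023), 113333. Numbering follows arXiv:2303.05797.

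[KS] A. Kiselev, V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014).

[M1] A. Mecherbet, *Sedimentation of particles in Stokes flow*, Kinet. Relat. Models 12 (2019).

[M2] A. Mecherbet, *On the sedimentation of a droplet in Stokes flow*, arXiv:2007.02597.

[MS] A. Mecherbet, F. Sueur, *A few remarks on the transport-Stokes system*, Ann. H. Lebesgue 7 (2024), 1367–1408. Numbering follows arXiv:2209.11637.
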